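\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lend}{\mathord{\triangleright}}
\newcommand{\rend}{\mathord{\triangleleft}}
\newcommand{\disp}{\operatorname{disp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\begin{frontmatter}
\title{Separation of Quantum from Probabilistic Pushdown Automata via Periodic Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum automata with a counter or a stack are known to outperform their
probabilistic counterparts on promise problems and under one-sided error.
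For recognition of languages with two-sided bounded error the question has
been open. We answer it for both kinds of memory. We exhibit a language that
is recognized with bounded error by a real-time quantum one-counter automaton
with rational amplitudes, but by no probabilistic pushdown automaton, even one
with stationary moves and arbitrary real probabilities. For every $k$, a variant
of the language also defeats probabilistic automata with a stack and $k$
further real-time counters. The quantum automaton needs only one qubit; its
counter and its control can be classical. The lower bound rests on a
\emph{periodic decomposition} of acceptance probabilities: on long random words,
as a function of the sum of the letters, they become a finite sum of functions
that are each periodic in some direction. A qubit turned by rationally
independent angles produces a pattern that correlates with no such function.
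\end{abstract}
\end{frontmatter}

\section{Introduction}

\subsection{Quantum Automata with Counters and Stacks}
Automata offer a setting in which quantum and classical computation can be
compared without unproved assumptions. With a one-way head and finite memory
the comparison is a draw: bounded-error probabilistic and quantum automata
recognize only regular languages~\cite{Rabin,KW}. A two-way head gives quantum
automata an advantage~\cite{KW,AW}.

Another way to strengthen an automaton is to give it a \emph{counter} or a
\emph{stack}. Quantum one-counter automata were introduced by
Kravtsev~\cite{Kravtsev}. Quantum pushdown automata were introduced by Moore and
Crutchfield~\cite{MC} and, with unitary evolution, by Golovkins~\cite{Golovkins}.
Later models relax reversibility so that they contain the probabilistic ones. They do so by a
classical stack~\cite{NHK}, by a garbage tape~\cite{Nakanishi}, or by general quantum
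operations~\cite{SY,Yak}.

\subsection{Separations from Probabilistic Automata}
Two kinds of separation are known for these models. The first concerns
\emph{perfect soundness}, where a non-member is never accepted. A probabilistic
pushdown automaton then accepts only a context-free language, whereas quantum
pushdown~\cite{NHK} and one-counter~\cite{SY} automata accept some languages that
are not context-free. The second concerns \emph{promise problems}, on which exact quantum
automata beat deterministic ones~\cite{MNYW,Nakanishi,NYG}, and bounded-error quantum
finite automata beat probabilistic finite automata~\cite{GY}.

Neither kind covers the standard setting, in which every input must be decided
and errors are allowed on both sides. There probabilistic pushdown automata are
much stronger and go beyond the context-free languages~\cite{HS}. Nakanishi,
Yakary{\i}lmaz and Gainutdinova~\cite[\S1]{NYG} list the comparison as open both
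for one counter and for a stack; see also~\cite[\S1]{Nakanishi}.\footnote{A
separation for one counter was announced in~\cite{BFK}. It is not regarded as
established; see the discussion in~\cite{SY} and the status reported in~\cite{NYG}.}
A candidate for a stack is the copy language $\{wcw\}$, which a quantum pushdown automaton
recognizes~\cite{YFSA}; the missing part has been the classical lower
bound~\cite{Yak}.

The difficulty is that a fixed number of qubits, read once, seems of use only under a
promise. In this paper we let the counter enforce that promise. We choose the promise
to be a conjunction of several conditions, and the answer to be a parity over them. To test a
conjunction with bounded error it is enough to test one conjunct at random. To compute a parity
one needs all its arguments at once. A qubit adds them up as angles, while a stack,
as we shall prove, cannot.

\subsection{Contributions}
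Our main result is the following. The models are defined in~\S\ref{sec:prelim}.

\begin{theorem}[Separation]\label{thm:main}
For every $k\ge 0$ there is a language $L$ with the following properties.
\begin{enumerate}
\item $L$ is recognized with bounded error by a real-time quantum one-counter
automaton with unitary transitions and rational amplitudes.
\item No probabilistic pushdown automaton with $k$ additional real-time counters
recognizes $L$ with bounded error, or even with an isolated cut-point.
\end{enumerate}
For $k=0$ the error of the quantum automaton is at most $43/91$.
\end{theorem}

The case $k=0$ answers both questions above, since a stack can hold a counter.
The quantum automaton belongs to Kravtsev's restrictive model. It can also be run
as a unitary pushdown automaton, or as a classical one-counter automaton equipped with a
single qubit (Remarks~\ref{rem:classical} and~\ref{rem:stack}). So the separation
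does not depend on which of these definitions one prefers.

The lower bound is obtained in the steps of Figure~\ref{fig:steps}. We
rewrite the automaton as a weighted grammar, and cut its derivation trees into
pieces of bounded size. Once the \emph{shape} of the cutting is fixed, the pieces
are independent. There are too few shapes to pin down the letter sums of most
pieces, and the freedom that remains makes the acceptance probability periodic.
The resulting Theorem~\ref{thm:periodic} holds for every probabilistic pushdown
automaton and makes no reference to our language.

\begin{figure}[ht]
\[
\begin{array}{cl}
\boxed{\text{Probabilistic pushdown automaton}} &\\
\downarrow & \text{sum over runs (\S\ref{sub:grammars})}\\
\boxed{\text{Weighted grammar}} &\\
\downarrow & \text{cut derivation trees (\S\ref{sec:shapes})}\\
\boxed{\text{Mixture of sums of independent vectors}} &\\
\downarrow & \text{count shapes, pass to the limit (\S\ref{sec:periodic})}\\
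\boxed{\text{Finite sum of periodic functions}} &
\end{array}
\]
\caption{The steps of the lower bound}\label{fig:steps}
\end{figure}

\subsection{Organization of the Paper}
In~\S\ref{sec:prelim} we fix the machine models and recall some classical facts.
The language and its quantum automaton are presented in~\S\ref{sec:language},
together with the reasons for their design. Pieces and shapes are introduced
in~\S\ref{sec:shapes}, and the periodic decomposition is proved
in~\S\ref{sec:periodic}. In~\S\ref{sec:separation} we derive
Theorem~\ref{thm:main}. Two routine proofs are given in the appendices.

\section{Preliminaries}\label{sec:prelim}

An input $w$ is presented as $\lend w\rend$, between two end-markers. We write
$p(w)$ for its acceptance probability.

\begin{definition}[Recognition]
An automaton recognizes $L$ with an \emph{isolated cut-point} if there are
$\lambda\in[0,1]$ and $\delta>0$ such that $p(w)\ge\lambda+\delta$ for $w\in L$ and
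$p(w)\le\lambda-\delta$ for $w\notin L$. If $\lambda=1/2$, it recognizes $L$ with
\emph{bounded error}, and the error is at most $1/2-\delta$.
\end{definition}

\subsection{Quantum One-Counter Automata}
We use the simple form of Kravtsev's model~\cite{Kravtsev}. The \emph{status}
$s(c)$ of an integer $c$ tells whether $c$ is zero.

\begin{definition}[Real-time quantum one-counter automaton]\label{def:qca}
Such an automaton consists of:
\begin{itemize}
\item a finite set $Q$ of states, divided into running, accepting and rejecting
ones, with an initial state $q_0$;
\item a unitary matrix $V_{a,s}$ on $\mathbb{C}^Q$ for each tape symbol $a$ and
status $s$; and
\item an increment $\Delta(q,a)\in\{-1,0,1\}$ for each state $q$ and tape symbol $a$.
\end{itemize}
The symbol $a$ acts on $\ell^2(Q\times\Z)$ by
\[
 \ket{q,c}\;\longmapsto\;\sum_{q'}\,(V_{a,s(c)})_{q',q}\;\ket{q',\,c+\Delta(q',a)}\enspace.
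\]
The automaton starts in $\ket{q_0,0}$ and applies the symbols of $\lend w\rend$ in order.
After each symbol it measures whether the state is running, accepting or
rejecting, and halts in the last two cases.
\end{definition}
The action of a symbol is unitary, being a block-diagonal unitary followed by a
permutation of the basis.

\subsection{Probabilistic Pushdown Automata}

\begin{definition}[$k$-PPDA]\label{def:ppda}
A \emph{probabilistic pushdown automaton with $k$ real-time counters}, or
\emph{$k$-PPDA}, has a finite control, a one-way input head, a stack over a finite
alphabet, and $k$ integer counters that are initially $0$. In each step it sees its
state, the scanned symbol, the top of the stack and the signs of the counters.
Depending on these it draws one of finitely many moves, with arbitrary real
probabilities. A move changes the state and replaces the top of the stack by a word. In
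addition it does one of the following:
\begin{itemize}
\item it leaves the head and the counters as they are; or
\item it advances the head and adds a vector in $\{-1,0,1\}^k$ to the counters.
\end{itemize}
A run stops when the stack is empty or the head leaves $\rend$. We let $p(w)$ be the
probability that an accepting state is ever entered.
\end{definition}
A $0$-PPDA is an ordinary probabilistic pushdown automaton with stationary moves.
We assume neither termination nor any bound on the running time.

\subsection{Weighted Grammars}\label{sub:grammars}
We record the interaction of a $k$-PPDA with its counters in the input, so that
what remains is context-free.

\begin{definition}[Annotation]
An \emph{annotated letter} is a triple $(a,s,e)$ of a tape symbol $a$, a sign vector
$s\in\{-,0,+\}^k$ and an \emph{update} $e\in\{-1,0,1\}^k$. A word
$(a_1,s_1,e_1)\cdots(a_n,s_n,e_n)$ is \emph{consistent from} $c\in\Z^k$ if
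$s_i=\sgn(c+e_1+\dots+e_{i-1})$ for each $i$. It is a \emph{consistent annotation} of
$a_1\cdots a_n$ if it is consistent from $0$.
\end{definition}

\begin{definition}[Weighted grammar]
A \emph{weighted grammar} is a context-free grammar with rules of the forms $A\to BC$ and
$A\to a$, each of which has a positive real weight. The weight of a
derivation tree is the product of the weights of the rules used in it.
\end{definition}

\begin{lemma}[Sum over runs]\label{lem:grammar}
For every $k$-PPDA there is a weighted grammar over the annotated letters such that,
for every input $w$, the probability $p(w)$ is the total weight of the derivation trees
whose yield is a consistent annotation of $\lend w\rend$.
\end{lemma}
This is the standard passage from weighted pushdown automata to algebraic
systems~\cite{KS}. A proof is in \ref{app:grammar}.

\subsection{Random Walks and Irrational Rotations}
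We use three classical facts.

\begin{lemma}[Local limit theorem {\cite[Chap.~VII]{Petrov}}]\label{lem:llt}
Let $S_j$ be the sum of $j\ge1$ independent variables, uniform on $\{-1,0,1\}$. There is
$c_0\ge1$ such that $\Pr[S_j=x]\le c_0/\sqrt j$ for all $j$ and $x$. For each fixed
$x\in\Z$ we have $\sqrt j\,\Pr[S_j=x]\to\sqrt{3/(4\pi)}$ as $j\to\infty$.
\end{lemma}

\begin{lemma}[Hoeffding's inequality~\cite{Hoeffding}]\label{lem:hoeffding}
If $B$ is binomial with $n$ trials and $t\ge0$, then each of $\Pr[B\ge\mathbb{E}B+t]$ and
$\Pr[B\le\mathbb{E}B-t]$ is at most $\exp(-2t^2/n)$.
\end{lemma}

\begin{lemma}[Kronecker--Weyl {\cite[Chap.~1]{KN}}]\label{lem:weyl}
If $1,\alpha_1,\dots,\alpha_j$ are linearly independent over $\mathbb{Q}$, then the sequence
$(t\alpha_1,\dots,t\alpha_j)$, $t=0,1,2,\dots$, is equidistributed modulo $1$. In
particular it is dense in the torus.
\end{lemma}

\section{The Language $L_D$}\label{sec:language}

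Throughout the paper $D\ge1$ is fixed. The lower bound for $k$ counters will need
$D\ge4k+5$.

\begin{notation}
We put $K=D+2$, $\varepsilon=1/(DK)$ and $\Sigma=\{-1,0,1\}^D$. The
\emph{displacement} $\disp(\sigma)\in\Z^D$ of a word $\sigma\in\Sigma^*$ is the sum of its
letters.
\end{notation}

\subsection{Definition}

For $d=1,\dots,D$ let $\gamma_d$ be a Gaussian prime that divides the $d$-th rational prime
congruent to $1$ modulo $4$. Choose an angle $\theta_d$ with
$e^{i\theta_d}=\gamma_d/\overline{\gamma_d}$. For example, $\gamma_1=2+i$ gives
$e^{i\theta_1}=(3+4i)/5$.

\begin{lemma}\label{lem:angles}
The numbers $\cos\theta_d$ and $\sin\theta_d$ are rational. The numbers
$1,\theta_1/\pi,\dots,\theta_D/\pi$ are linearly independent over $\mathbb{Q}$.
\end{lemma}
\begin{proof}
The first claim is clear. If $\sum_d n_d\theta_d\in\pi\Z$ with integers $n_d$, then
$\prod_d(\gamma_d/\overline{\gamma_d})^{2n_d}=1$. The $2D$ primes
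$\gamma_d,\overline{\gamma_d}$ are pairwise non-associate, so every $n_d$ is $0$ by unique
factorization in $\Z[i]$.
\end{proof}

\begin{definition}[Marks, sign]
The set of \emph{marks} for the coordinate $d$ is
\[
 A_d=\{\,j\in\Z \;:\; j\ge0,\ |\sin(2j\theta_d)|\le\varepsilon\,\}\enspace.
\]
The \emph{sign} of $v\in A_1\times\dots\times A_D$ is
$\chi(v)=\prod_d\sgn\cos(2v_d\theta_d)\in\{+1,-1\}$.
\end{definition}

At the marks a single qubit can read off the sign.

\begin{lemma}\label{lem:gap}
Let $v\in A_1\times\dots\times A_D$ and $\Theta=\sum_d v_d\theta_d$. Then
$\cos^2\Theta\ge1-K^{-2}$ if $\chi(v)=+1$, and $\cos^2\Theta\le K^{-2}$ if $\chi(v)=-1$.
\end{lemma}
\begin{proof}
Write $2v_d\theta_d=n_d\pi+x_d$ with $n_d\in\Z$ and
$|x_d|\le\arcsin\varepsilon\le2\varepsilon$. Put $n=\sum_d n_d$. Then $\chi(v)=(-1)^n$, and
$\Theta$ is within $D\varepsilon=1/K$ of $n\pi/2$.
\end{proof}

The input will carry a list of the marks, together with the computation that produces it.
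Let $t_j\in\{0,1\}^D$ have its $d$-th bit equal to $1$ exactly when $j\in A_d$. Since
$\sin(2j\theta_d)$ is a rational number computable from $j$, some Turing machine
emits $t_0,t_1,t_2,\dots$ in order. By Minsky's step-by-step simulation of Turing
machines~\cite[Chap.~14]{Minsky}, so does a deterministic two-counter machine started with both
counters at $0$. We fix such a machine $\mathcal M$.

A \emph{transition} of $\mathcal M$ is a tuple $(q,s_1,s_2,q',e_1,e_2,o)$. It applies in
the state $q$ when the counters have the statuses $s_1$ and $s_2$. It moves to $q'$, adds
$e_1,e_2\in\{-1,0,1\}$ to the counters, and emits $o$, which is a vector in $\{0,1\}^D$ or
nothing. There is at most one transition for each $(q,s_1,s_2)$.

\begin{definition}[Ruler]
A \emph{ruler} is a finite prefix $h$ of the infinite sequence of transitions executed by
$\mathcal M$. Its \emph{reach} $n(h)$ is the number of vectors that it emits.
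\end{definition}
There is a ruler of every reach.

\begin{definition}[The language $L_D$]
The alphabet consists of $\Sigma$, a separator $\#$ and the transitions of $\mathcal M$.
A word is \emph{admissible} if it has the form $\sigma\#h$, where $\sigma\in\Sigma^*$, $h$ is a
ruler, and $v=\disp(\sigma)$ satisfies
\[
 v_d\in A_d\quad\text{and}\quad v_d<n(h)\qquad\text{for } d=1,\dots,D\enspace.
\]
The language $L_D$ consists of the admissible words with $\chi(v)=+1$.
\end{definition}

\subsection{Recognition by a Quantum Automaton}
We first express admissibility as a conjunction of reversible classical tests.

\begin{definition}[Check]
A \emph{check} has a finite set of states, an initial state, a set of final states, and one
counter that is initially $0$. For each letter $a$ it has an increment in $\{-1,0,1\}$. For
each letter $a$ and status $s$ it has a partial injection $\pi_{a,s}$ on the states. On reading
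$a$ it applies $\pi_{a,s}$ for the current status $s$, and then adds the increment. A word
\emph{passes} if all these steps are defined and the last state is final.
\end{definition}

\begin{lemma}\label{lem:checks}
There are $K$ checks such that a word is admissible if and only if it passes all of them.
\end{lemma}
\begin{proof}
We use two checks for the ruler and one for each coordinate.

For $i=1,2$, the $i$-th ruler check has an initial state $*$ and the states of $\mathcal M$.
The latter are final. A letter of $\Sigma$ maps $*$ to $*$, and $\#$ maps $*$ to the initial
state of $\mathcal M$. Both have increment $0$. A transition $(q,s_1,s_2,q',e_1,e_2,o)$ has
increment $e_i$, and maps $q$ to $q'$ provided that the status is $s_i$. Nothing else is defined.
A word passes both checks exactly when it is $\sigma\#h$, where $h$ is a chain of transitions
from the initial state in which every claimed status is true. As $\mathcal M$ is deterministic,
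this means that $h$ is a ruler.

The check for the coordinate $d$ has an initial state $0$ and a final state $1$. Its increment
is $a_d$ on a letter $a\in\Sigma$, is $-1$ on a transition that emits a vector, and is $0$
otherwise. Its state map is the identity, except when an emitting transition is read with the
counter at zero. In that case it maps $0$ to $1$ if the $d$-th bit of the emitted vector is $1$,
and is undefined in all other cases.

Consider this check on $\sigma\#h$, where $h$ is a ruler and $v=\disp(\sigma)$. Just before
$t_j$ is emitted the counter holds $v_d-j$. So the exceptional case occurs at most once, namely for
$j=v_d$. The word passes if and only if $0\le v_d<n(h)$ and $v_d\in A_d$.
\end{proof}

\begin{proposition}[Upper bound]\label{prop:upper}
The language $L_D$ is recognized by a real-time quantum one-counter automaton with rational
amplitudes and error at most
\[
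 \frac{K-1+1/K}{2K-1}\;<\;\frac12\enspace.
\]
\end{proposition}
\begin{proof}
Let $J=2K-1$. The automaton has $J^2$ \emph{branches}. Each check of Lemma~\ref{lem:checks}
is assigned to $J$ branches, and the other branches get a check without final states. A state of
the automaton is a tuple $(i,q,x,b)$ of a branch $i$, a state $q$ of its check, a mode
$x\in\{\mathrm{run},\mathrm{acc},\mathrm{rej}\}$ and a bit $b$. The mode determines whether the
state is running, accepting or rejecting. We call $b$ the qubit.

Let $q_i$ be the initial state of the check in the branch $i$. The automaton starts in
$(1,q_1,\mathrm{run},0)$. On $\lend$ it applies the reflection that exchanges this basis vector
with $J^{-1}\sum_i\ket{i,q_i,\mathrm{run},0}$. Both are rational unit vectors, so the reflection
is a rational orthogonal matrix.

On a letter $a$ with status $s$, the automaton acts within each branch. It sends
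$(q,\mathrm{run})$ to $(\pi_{a,s}(q),\mathrm{run})$ if this is defined, and to
$(q,\mathrm{rej})$ otherwise. This assignment is injective, and we extend it to a permutation of
all pairs $(q,x)$. If $a\in\Sigma$, the qubit is also rotated in the real plane by the angle
$\sum_d a_d\theta_d$. The rotation is rational by Lemma~\ref{lem:angles}. The increment is that
of the check of the branch.

On $\rend$ the automaton exchanges the mode run with acc if $q$ is final and $b=0$, and with rej
otherwise. The increments on the end-markers are $0$.

Different branches stay orthogonal. As long as a branch is running, it has a definite check state and a definite
counter value. Hence
\[
 p(w)=\frac{c(w)}{J}\,\cos^2\Theta(w)\enspace,
\]
where $c(w)$ is the number of the $K$ checks that $w$ passes, and $\Theta(w)$ is the total angle of
rotation. If $w$ is not admissible, then $p(w)\le(K-1)/J$. If $w$ is admissible, then $c(w)=K$ and
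Lemma~\ref{lem:gap} applies. It gives $p(w)\ge(K-1/K)/J$ for $w\in L_D$, and
$p(w)\le1/(KJ)$ for $w\notin L_D$. The stated bound on the error follows. It is below $1/2$
because $K>2$.
\end{proof}

\subsection{Design Choices}

\begin{remark}[Classical control]\label{rem:classical}
The branches never interfere. The same acceptance probabilities are therefore obtained by
choosing a branch with classical coins, running its check on a classical counter, and measuring
the qubit once at the end. So $L_D$ is recognized in every model that can run a probabilistic
one-counter automaton alongside a qubit, such as those of~\cite{SY,NHK}.
\end{remark}

\begin{remark}[A unitary stack]\label{rem:stack}
Represent a counter value $c\ge0$ by the sign $+$ and a stack of $c$ equal symbols, and a value
$c<0$ by the sign $-$ and a stack of $-c-1$ such symbols. This is a bijection between $\Z$ and
\emph{all} pairs of a sign and a stack over one symbol. With the sign kept in the control, the
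status can be read from the top of the stack. An increment is a push, a pop, or a change of sign
at the empty stack. The operators of Definition~\ref{def:qca} thus become transitions of a real-time
pushdown automaton that are unitary on all configurations, as Golovkins'
model~\cite{Golovkins} requires.
\end{remark}

\begin{remark}[Known ingredients]
Irrational rotations of a qubit are used in~\cite{AW}, and in~\cite{GY} for promise problems.
Parities of comparisons are the basis of the exact separations in~\cite{MNYW,NYG}, where the
stack or counter itself is in superposition. Describing computations as an intersection of simple
languages is a classical device~\cite{Hartmanis}, as is testing one condition chosen at random.
The role of the ruler here is to turn the analytic promise of Lemma~\ref{lem:gap} into exact
conditions that a counter can test.
\end{remark}

\begin{remark}[Why several coordinates]
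The ruler may well reveal the sign of $\cos(2j\theta_d)$ at each mark. A classical automaton could then
learn any one factor of $\chi(v)$. Our lower bound makes no assumption about the contents of the
ruler. It uses only that the $D$ coordinates are accumulated over the same word $\sigma$.
\end{remark}

\section{Pieces and Shapes of Derivation Trees}\label{sec:shapes}

\subsection{Background}
The lower bounds of Hromkovi\v{c} and Schnitger~\cite{HS} for two-sided error use communication
complexity. For $L_D$ that route is unpromising: any part of $\sigma$ is summarized by its
displacement, which takes only logarithmically many bits. We therefore cut a computation at
linearly many places, and compare the constants in front of two logarithms.

Here is the comparison in rough terms. A piece with about $m$ letters is described from the
outside by $(2k+2)\log m$ bits on average. The displacement of $m$ random letters has
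$(D/2)\log m$ bits of entropy. If $D/2>2k+2$, the outside description cannot determine the
displacements of nearly all pieces.

From now on we fix a $k$-PPDA whose input alphabet contains $\Sigma$, and a grammar for it as in
Lemma~\ref{lem:grammar}. Let $N$ be the number of nonterminals. We also fix an integer $m\ge2$, whose value
is chosen in~\S\ref{sub:stiff}.

\subsection{Cutting a Tree into Pieces}

\begin{definition}[Fragment]
A \emph{fragment} is a derivation tree from an arbitrary nonterminal in which some nonterminals,
other than the root, may be left unexpanded. These are its \emph{holes}. Its \emph{leaves} are the
holes and the nodes expanded by a rule $A\to a$; we refer to the latter as its \emph{letters}.
A fragment is \emph{small} if each node other than the root has fewer than $m$ leaves in its subtree.
It is \emph{full} if it is small and has at least $m$ leaves.
\end{definition}
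A small fragment has at most $2m-2$ leaves. So there are only finitely many small fragments.

\begin{lemma}[Unique cutting]\label{lem:cut}
Every derivation tree arises in exactly one way from a small fragment by repeatedly plugging full
fragments into holes with the matching nonterminal.
\end{lemma}
\begin{proof}
Working upwards from the leaves, we assign a number $\rho$ to each node and flag some nodes.
A leaf has $\rho=1$. For an inner node let $s$ be the sum of $\rho$ over its two children. If
$s\ge m$, we flag the node and put $\rho=1$. Otherwise we put $\rho=s$.

Cut the tree at all flagged nodes other than the root. In each resulting fragment, the value
$\rho$ of a node other than its root is the number of leaves of the fragment in that node's subtree.
This value is less than $m$, so the fragment is small. If its root is flagged, it is full.

Conversely, take any assembly as in the statement. By induction from the leaves, $\rho$ counts
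leaves within a fragment in the same way, and the root of each plugged-in fragment is flagged. No other
node below the root of the tree is flagged. So the assembly is the one just described.
\end{proof}

The fragments in this assembly are the \emph{pieces} of the tree. If there are $r$ pieces, they
have $r-1$ holes in total. The holes of a piece with $j$ holes divide its letters into $j+1$
\emph{segments}, some of which may be empty. Altogether there are $2r-1$ segments, and they
partition the yield into intervals.

\subsection{Shapes}

\begin{definition}[Shape]
The \emph{shape} of a derivation tree consists of:
\begin{itemize}
\item the ordered tree formed by its pieces, each labeled with the nonterminal at its root; and
\item for each segment, its length and the sum of the updates of its letters.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:count}
There are at most $\bigl(16^{k+1}N\,m^{2k+2}\bigr)^r$ shapes with $r$ pieces.
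\end{lemma}
\begin{proof}
There are at most $4^r$ ordered trees with $r$ nodes, and $N^r$ labelings. Each of the fewer than
$2r$ segments has at most $2m$ possible lengths and at most $(4m)^k$ possible sums of updates.
\end{proof}

Now fix an input word $z$ and a length $\ell$. We study the inputs $\sigma z$ with $\sigma$
uniform on $\Sigma^\ell$.

\begin{notation}
A \emph{tree over $\sigma$} is a derivation tree whose yield is a consistent annotation of
$\lend\sigma z\rend$. From here on we consider only shapes of trees over some
$\sigma\in\Sigma^\ell$. For such a shape $S$ and $v\in\Z^D$ we put
\[
 \mu_S(v)=|\Sigma|^{-\ell}\sum_{\sigma\in\Sigma^\ell,\ \disp(\sigma)=v}
 \bigl(\text{total weight of the trees over $\sigma$ of shape $S$}\bigr)\enspace,
\]
and $\|\mu_S\|=\sum_v\mu_S(v)$. We write $P_\ell(v)=\Pr[\disp(\sigma)=v]$. When $P_\ell(v)>0$ we write
\[
 f_{z,\ell}(v)=\mathbb{E}\bigl[\,p(\sigma z)\mid\disp(\sigma)=v\,\bigr]\enspace.
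\]
\end{notation}
By Lemma~\ref{lem:grammar},
\begin{equation}\label{eq:total}
 \sum_S\mu_S(v)=P_\ell(v)\,f_{z,\ell}(v)\le P_\ell(v)\enspace,
 \qquad\text{hence}\qquad \sum_S\|\mu_S\|\le1\enspace.
\end{equation}

A shape determines the order of the segments in the yield. It therefore determines the positions
that each segment occupies, and the values of the counters at its beginning.

\begin{definition}[Filling]
A \emph{filling} of a piece of a shape $S$ is a small fragment that satisfies the following.
\begin{itemize}
\item It is full, unless the piece is the topmost one.
\item The nonterminals at its root and holes, and the lengths and sums of updates of its segments,
are those given by $S$.
\item Each of its segments is consistent from the counter values given by $S$.
\item Its tape symbols lie in $\Sigma$ at the positions of $\sigma$, and agree with $\lend$ and
$z\rend$ at the other positions.
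\end{itemize}
The \emph{displacement} of a filling is the sum of its tape symbols at the positions of $\sigma$.
\end{definition}

\begin{lemma}[Independence of pieces]\label{lem:indep}
Let $S$ be a shape with $r$ pieces. For each piece $j$, independently, choose a filling with
probability proportional to its weight, and let $X_j$ be its displacement. Then
\[
 \mu_S(v)=\|\mu_S\|\cdot\Pr[X_1+\dots+X_r=v]\enspace.
\]
Moreover, each filling is chosen with probability at least $\eta$, where $\eta\in(0,1/2]$ depends only on
the grammar and on $m$.
\end{lemma}
\begin{proof}
The pieces of a tree of shape $S$ over some $\sigma$ are fillings. Conversely, choose any filling
for each piece and assemble them. By Lemma~\ref{lem:cut} the result has these fillings as its
pieces, so its shape is $S$. Its yield is consistent, because each segment is consistent and has
the prescribed sum of updates. So it is a tree over a unique $\sigma\in\Sigma^\ell$.

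Under this bijection weights multiply and displacements add, which gives the formula. For $\eta$
take the least weight of a small fragment divided by the total weight of all small fragments, or
$1/2$ if that is smaller.
\end{proof}

\section{The Periodic Decomposition}\label{sec:periodic}

A function $g$ on $\Z^D$ is \emph{$u$-periodic} if $g(v+u)=g(v)$ for all $v$. The aim of this section
is the following theorem. The order of its quantifiers matters: the set of periods does not depend
on $z$.

\begin{theorem}[Periodic decomposition]\label{thm:periodic}
Let $D\ge4k+5$. For every $k$-PPDA whose input alphabet contains $\Sigma$ there is a finite set
$U\subseteq\Z^D\setminus\{0\}$ with the following property. For every input word $z$ there are
$u$-periodic functions $g_u\colon\Z^D\to[0,1]$, for $u\in U$, and lengths $\ell_1<\ell_2<\cdots$ such that
\[
 \lim_{i\to\infty}f_{z,\ell_i}(v)=\sum_{u\in U}g_u(v)\qquad\text{for every }v\in\Z^D\enspace.
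\]
\end{theorem}

\begin{definition}[Loose piece, stiff shape]
A piece of a shape is \emph{loose} if it has two fillings with different displacements.
A shape with $r$ pieces is \emph{stiff} if fewer than $r/(4D)$ of its pieces are loose.
\end{definition}

We show that stiff shapes are negligible, and that each of the other shapes is almost periodic.

\subsection{Stiff Shapes}\label{sub:stiff}
Let $c_0$ be as in Lemma~\ref{lem:llt}. We put $C=16^{k+1}N(\sqrt2\,c_0)^D$ and choose
\[
 m\;\ge\;\max\{\,16D,\ (2C)^4\,\}\enspace.
\]
This choice does not depend on $z$ or $\ell$. A piece has fewer than $2m$ letters, so every shape has
$r\ge\ell/(2m)$ pieces.

\begin{lemma}\label{lem:stiff}
Let $D\ge4k+5$ and fix $z$. For all large $\ell$,
\[
 \sum_{S\text{ stiff}}\|\mu_S\|\;\le\;2\cdot2^{-\ell/(2m)}\enspace.
\]
\end{lemma}
\begin{proof}
Let $S$ be a stiff shape with $r$ pieces. Call a piece \emph{good} if it is not loose, has at
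least $m/2$ letters, and has all its letters at positions of $\sigma$. We count the other pieces.
\begin{itemize}
\item Fewer than $r/(4D)$ pieces are loose.
\item A full piece with fewer than $m/2$ letters has more than $m/2$ holes. There are at most
$2r/m\le r/(8D)$ such pieces.
\item At most $|z|+2$ pieces have a letter outside $\sigma$, and at most one piece is not full. For
large $\ell$ we have $|z|+3\le r/(8D)$.
\end{itemize}
So at least $(1-\frac1{2D})r$ pieces are good.

Suppose that there is a tree of shape $S$ over $\sigma$. Then for each good piece the letters of
$\sigma$ at its positions sum to one vector determined by $S$. These sets of positions are
disjoint, and each has at least $m/2$ elements. The coordinates of the letters of a uniform $\sigma$ are
independent and uniform on $\{-1,0,1\}$. By Lemma~\ref{lem:llt}, each good piece has the required sum
with probability at most $(\sqrt2\,c_0)^Dm^{-D/2}$, independently of the others. Hence
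\[
 \Pr[\text{some tree over $\sigma$ has shape $S$}]
 \;\le\;\Bigl((\sqrt2\,c_0)^D\,m^{-D/2+1/4}\Bigr)^r\enspace.
\]
We have $D/2-1/4\ge2k+9/4$. By Lemma~\ref{lem:count} and a union bound,
\[
 \Pr[\text{some tree over $\sigma$ has a stiff shape}]
 \;\le\sum_{r\ge\ell/(2m)}\bigl(Cm^{-1/4}\bigr)^r\;\le\;2\cdot2^{-\ell/(2m)}\enspace.
\]
For each $\sigma$, the total weight of all trees over $\sigma$ is $p(\sigma z)\le1$. So the sum in the
statement is at most this probability.
\end{proof}

\subsection{Shapes with Many Loose Pieces}
Many independent choices between two values make a distribution almost invariant under their
difference. We need this in a pointwise form, since $P_\ell(v)$ is only of order $\ell^{-D/2}$.

\begin{lemma}[Smoothing]\label{lem:smooth}
Let $u\in\Z^D\setminus\{0\}$, $0<\eta\le1/2$ and $\eta n\ge64$. Let $X$ be a finite sum of independent
$\Z^D$-valued variables. Assume that for each of $n$ summands there is a vector $x$ such that the
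summand takes each of the values $x$ and $x+u$ with probability at least $\eta$. Then, for every $v$,
\[
 \bigl|\Pr[X=v+u]-\Pr[X=v]\bigr|
 \;\le\;12(\eta n)^{-1/3}\Pr[X=v]+e^{-(\eta n)^{1/3}/2}+e^{-2\eta^2n}\enspace.
\]
\end{lemma}
The proof extracts a Bernoulli part from each summand, a method familiar from local limit
theorems~\cite{McDonald}. It is in \ref{app:smooth}.

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
Let $U=\{u\in\Z^D:0<\|u\|_\infty\le4m\}$ and $\beta=1/(8Dm|U|)$. Fix $z$.

A shape $S$ that is not stiff has at least $\ell/(8Dm)$ loose pieces. For each of them choose two
fillings with different displacements. The difference lies in $U$, because a filling has
fewer than $2m$ letters. So a single $u\in U$ is the difference for at least $\beta\ell$ pieces.
We assign $S$ to one such $u$.

Let $\mu_{\ell,u}$ be the sum of $\mu_S$ over the shapes assigned to $u$. By
Lemma~\ref{lem:indep}, we may apply Lemma~\ref{lem:smooth} with $n=\lceil\beta\ell\rceil$ to each of these shapes,
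once $\ell$ is large. We multiply by $\|\mu_S\|$, sum over $S$, and use~(\ref{eq:total}). This gives
\begin{equation}\label{eq:almost}
 \bigl|\mu_{\ell,u}(v+u)-\mu_{\ell,u}(v)\bigr|
 \;\le\;O(\ell^{-1/3})\,\mu_{\ell,u}(v)+\exp\bigl(-\Omega(\ell^{1/3})\bigr)\enspace.
\end{equation}
By~(\ref{eq:total}) and Lemma~\ref{lem:stiff}, for large $\ell$,
\begin{equation}\label{eq:sum}
 0\;\le\;P_\ell(v)\,f_{z,\ell}(v)-\sum_{u\in U}\mu_{\ell,u}(v)\;\le\;2\cdot2^{-\ell/(2m)}\enspace.
\end{equation}

Put $\kappa_\ell=(3/(4\pi\ell))^{D/2}$. By Lemma~\ref{lem:llt}, $P_\ell(v)/\kappa_\ell\to1$ for each
fixed $v$. Since $0\le\mu_{\ell,u}(v)\le P_\ell(v)$, a diagonal argument gives lengths $\ell_i$ along
which $\mu_{\ell,u}(v)/\kappa_\ell$ converges for all $u\in U$ and $v\in\Z^D$. Call the limit $g_u(v)$.
It lies in $[0,1]$. Dividing~(\ref{eq:almost}) by $\kappa_\ell$ shows that $g_u$ is $u$-periodic.
Dividing~(\ref{eq:sum}) by $\kappa_\ell$ shows that $f_{z,\ell_i}(v)\to\sum_ug_u(v)$.
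\end{proof}

\section{Separation}\label{sec:separation}

We compare periodic functions with a continuous version of the sign $\chi$. Define
\[
 \psi(x)=\sgn(\cos x)\cdot\max\{0,\ \varepsilon-|\sin x|\}\enspace,
 \qquad
 \Phi(v)=\prod_{d=1}^D\psi(2v_d\theta_d)\enspace.
\]
The function $\psi$ is continuous, $|\psi|\le1$, and $\psi(x+\pi)=-\psi(x)$. Let
$B_n=\{0,\dots,n-1\}^D$. If $v\in B_n$ and $\Phi(v)\ne0$, then $v\in A_1\times\dots\times A_D$ and
$\Phi(v)$ has the sign $\chi(v)$.

\begin{lemma}[No correlation with periodic functions]\label{lem:corr}
\mbox{}
\begin{enumerate}
\item The average $n^{-D}\sum_{v\in B_n}|\Phi(v)|$ tends to a positive limit as $n\to\infty$.
\item For each $u\in\Z^D\setminus\{0\}$,
\[
 \lim_{n\to\infty}\ \sup_g\ \Bigl|\,n^{-D}\sum_{v\in B_n}\Phi(v)\,g(v)\Bigr|=0\enspace,
\]
where $g$ ranges over the $u$-periodic functions $\Z^D\to[0,1]$.
\end{enumerate}
\end{lemma}
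\begin{proof}
1. The average is a product of $D$ one-dimensional averages. By Lemmas~\ref{lem:weyl}
and~\ref{lem:angles}, each of them tends to $\frac1{2\pi}\int_0^{2\pi}|\psi|>0$.

2. Let $\xi>0$. Put $I=\{d:u_d\ne0\}$ and pick $d_0\in I$. The numbers $1$ and $u_d\theta_d/\pi$, for
$d\in I$, are linearly independent over $\mathbb{Q}$. By Lemma~\ref{lem:weyl} there are integers $t$ for
which, modulo $2\pi$, the angle $2tu_{d_0}\theta_{d_0}$ is as close to $\pi$ as we wish and the angles
$2tu_d\theta_d$ with $d\ne d_0$ are as close to $0$ as we wish. As $\psi$ is uniformly continuous, we
can fix $t$ such that
\[
 |\Phi(v+tu)+\Phi(v)|\le\xi\qquad\text{for all }v\in\Z^D\enspace.
\]
Let $g\colon\Z^D\to[0,1]$ be $u$-periodic, and put $T=\sum_{v\in B_n}\Phi(v)g(v)$ and
$T'=\sum_{v\in B_n}\Phi(v+tu)g(v)$. Then $|T+T'|\le\xi n^D$. By periodicity, $T'$ is the sum of $\Phi g$
over the translated box $B_n+tu$. Hence $|T-T'|\le2D\|tu\|_\infty n^{D-1}$. It follows that
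\[
 n^{-D}|T|\;\le\;\xi/2+D\|tu\|_\infty/n\enspace.
\]
This bound does not depend on $g$, and $\xi$ was arbitrary.
\end{proof}

\begin{theorem}[Lower bound]\label{thm:lower}
If $D\ge4k+5$, no $k$-PPDA recognizes $L_D$ with an isolated cut-point.
\end{theorem}
\begin{proof}
Suppose that a $k$-PPDA does, with cut-point $\lambda$ and gap $\delta>0$. Let $U$ be the finite set given by
Theorem~\ref{thm:periodic}.

For $n\ge1$ take a ruler $h$ of reach $n$, and put $z=\#h$. Let $v\in B_n$ with $\Phi(v)\ne0$. Every word
$\sigma z$ with $\disp(\sigma)=v$ is admissible, and it lies in $L_D$ if and only if $\Phi(v)>0$. Therefore
\[
 \Phi(v)\,\bigl(f_{z,\ell}(v)-\lambda\bigr)\;\ge\;\delta\,|\Phi(v)|
 \qquad\text{for all }v\in B_n\text{ and }\ell\ge n\enspace,
\]
the case $\Phi(v)=0$ being trivial. We sum over $B_n$ and let $\ell$ run through the lengths given by
Theorem~\ref{thm:periodic} for this $z$. We obtain $u$-periodic functions $g_u\colon\Z^D\to[0,1]$, which
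may depend on $n$, such that
\[
 \sum_{u\in U}\sum_{v\in B_n}\Phi(v)\,g_u(v)\;-\;\lambda\sum_{v\in B_n}\Phi(v)
 \;\ge\;\delta\sum_{v\in B_n}|\Phi(v)|\enspace.
\]
The set $U$ does not depend on $n$, and a constant function is periodic. By Lemma~\ref{lem:corr}(2) the
left-hand side is $o(n^D)$. By Lemma~\ref{lem:corr}(1) the right-hand side is at least a positive
constant times $n^D$ for large $n$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $L=L_D$ with $D=4k+5$, and apply Proposition~\ref{prop:upper} and Theorem~\ref{thm:lower}.
For $k=0$ we have $K=7$, so the error is at most $(6+1/7)/13=43/91$.
\end{proof}

\section{Conclusions and Future Work}
We have shown that one qubit and one counter recognize, in real time and with two-sided bounded error,
a language beyond the reach of probabilistic pushdown automata. No fixed number of further real-time
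counters restores a general classical simulation. The classical limitation behind this is that, on long random
words, acceptance probabilities split into finitely many periodic functions of the displacement.

Two questions remain. First, our quantum automaton has an error fairly close to $1/2$, because it
tests only one condition of the promise in each run. Errors of probabilistic pushdown automata cannot be
reduced in general~\cite{HS}, and we do not know a separating language whose quantum error can be made
arbitrarily small. Second, our language depends on $k$. We do not know whether one quantum one-counter
language defeats every $k$. We have also made no attempt to optimize the bound $D\ge4k+5$.

\appendix

\section{Proof of Lemma~\ref{lem:grammar}}\label{app:grammar}
\begin{proof}
We put an inert symbol under the stack. We also modify the automaton so that, once it has accepted, it runs
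past $\rend$ with updates $0$ and then empties the stack. Now a run accepts exactly when it ends in this way.

Let $\tilde w=(a_1,s_1,e_1)\cdots(a_n,s_n,e_n)$ be an annotated word with $a_1\cdots a_n$ of the form
$\lend w\rend$. Run the automaton on $w$, but show it the signs $s_i$ while it scans $a_i$, whatever the counters
hold. Let $W(\tilde w)$ be the probability that it accepts and, for each $i$, leaves $a_i$ with the update $e_i$.
For other annotated words put $W=0$. Then $W\le1$, and $p(w)$ is the sum of $W$ over the consistent
annotations of $\lend w\rend$.

The function $W$ is the sum over the runs of a weighted pushdown automaton without counters. That automaton
loads the next annotated letter into its control by a move of weight $1$. It simulates stationary moves by
moves that read nothing. It simulates an advancing move only if the update agrees with the annotation, and
then loads the next letter. Its control also checks the positions of the end-markers.

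We apply the triple construction. Consider a move of weight $x$ from the state $q$ to the state $q_1$ that reads
$\alpha$ (a letter or nothing) and replaces $Y$ by $Y_1\cdots Y_j$. For all states $q_2,\dots,q_{j+1}$ it gives a rule
\[
 [q,Y,q_{j+1}]\;\to\;\alpha\,[q_1,Y_1,q_2]\cdots[q_j,Y_j,q_{j+1}]
\]
of weight $x$. We add a start symbol, with rules of weight $1$ for the initial stack. Accepting runs then correspond bijectively to derivation
trees, with equal weights. Using fresh nonterminals and rules of weight $1$, we bring all rules to the forms
$A\to BC$, $A\to B$, $A\to a$ and $A\to\text{(empty word)}$.

It remains to remove the second and fourth forms. We compute in $[0,\infty]$, with $0\cdot\infty=0$. Call a
node \emph{essential} if its rule is $A\to a$, or if its rule is $A\to BC$ and both children have nonempty yields.
A tree with a nonempty yield has a unique highest essential node, and no letter lies outside the subtree of that
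node. Let $c(A,A')$ be the total weight of the trees with root $A$ that have no letters and exactly one hole, labeled $A'$.
The trivial tree is included when $A=A'$. For each right-hand side $R$ of the form $BC$ or $a$, give the new rule $A\to R$
the weight
\[
 \sum_{A'}c(A,A')\cdot\bigl(\text{old weight of }A'\to R\bigr)\enspace.
\]
By induction on the length, every nonempty word has the same total weight from each nonterminal in the new
grammar as in the old one.

Finally, delete the rules of weight $0$, and then the rules that occur in no derivation tree from the start symbol. Each remaining
rule occurs in a tree whose rules all have positive weights. The weight of that tree is at most $1$, since $W\le1$. So
the weight of the rule is finite.
\end{proof}

\section{Proof of Lemma~\ref{lem:smooth}}\label{app:smooth}
\begin{proof}
We generate each of the $n$ distinguished summands in two stages. With probability $2\eta$ we declare it
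\emph{active} and let it be $x$ or $x+u$ according to a fair coin. Otherwise we draw it from the
normalized remainder of its distribution.

Condition on the set of active summands and on the values of all other summands. Then $X=y+Bu$, where $y$ is a fixed
vector, $B$ counts the heads in $j$ fair coin tosses, and $j$ is the number of active summands. By
Lemma~\ref{lem:hoeffding}, the case $j<\eta n$ has probability at most $e^{-2\eta^2n}$. This accounts for the
last term of the bound.

Assume now that $j\ge\eta n\ge64$, and put $b(i)=\Pr[B=i]$. If $v\notin y+\Z u$, the conditional probabilities
of $X=v$ and $X=v+u$ are both $0$. Otherwise they are $b(i)$ and $b(i+1)$ for some integer $i$.

If $|i-j/2|\le j^{2/3}$, then $j/4\le i\le3j/4$, and
\[
 \Bigl|\frac{b(i+1)}{b(i)}-1\Bigr|=\frac{|j-2i-1|}{i+1}\le\frac{2j^{2/3}+1}{j/4}\le12\,j^{-1/3}\enspace.
\]
If $|i-j/2|>j^{2/3}$, then both $i$ and $i+1$ are at distance at least $j^{2/3}/2$ from $j/2$. By
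Lemma~\ref{lem:hoeffding}, both $b(i)$ and $b(i+1)$ are at most $e^{-j^{1/3}/2}$. In either case
\[
 |b(i+1)-b(i)|\le12(\eta n)^{-1/3}\,b(i)+e^{-(\eta n)^{1/3}/2}\enspace.
\]
Averaging over the conditioning gives the claim.
\end{proof}

\end{document}
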